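\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Counting Self-Dual Codes of Length 36}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit formulas are proved for the number of inequivalent binary
self-dual codes of any length, and for the number of those with minimum
weight at least $6$. Given the known extremal codes, they reduce the
theorem of Harada and Munemasa on length $36$ to the evaluation of finite
sums of rational numbers. That evaluation is not carried out here.
\end{abstract}

{\small
\noindent
{\it Key words and phrases:} self-dual code, Burnside's lemma, Gauss sum
\\
\noindent
{\it 2020 Mathematics Subject Classification:}
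Primary: 94B05; Secondary: 05A15
}

\section{Introduction}

How many inequivalent self-dual codes there are of a given length is one
of the oldest questions about these codes. It is usually answered by
constructing a representative of every class.

A {\em code} of length $n$ means here a subspace $C$ of $\FF_2^n$. It is
{\em self-dual} if it equals its orthogonal complement $C^\perp$ for the
standard inner product. {\em Equivalence classes} of codes are orbits of
the symmetric group $S_n$, and $\Aut(C)$ is the stabilizer of $C$.
A {\em tetrad} is a vector of weight $4$, identified with its support.
For even $n$, let $N(n)$ be the number of classes of self-dual codes of
length $n$. Let $M(n)$ count those with no tetrad, and $D(n)$ those with
no word of weight $2$ or $4$. All three numbers are $1$ for $n=0$.

Bilous~\cite{B06} classified length $34$, finding $N(34)=24147$ and
$D(34)=938$. Aguilar Melchor and Gaborit~\cite{MG08} showed that there
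are exactly $41$ classes of self-dual $[36,18,8]$ codes. Building on both
results, Harada and Munemasa obtained the following.

\begin{thm}[\cite{HM}]\label{thm:36}
The self-dual codes of length $36$ form $519492$ classes. The numbers of
classes with minimum weight $2,4,6,8$ are $24147$, $436633$, $58671$, $41$,
respectively.
\end{thm}

Their proof lengthens codes of length $34$, rejects equivalent copies,
computes automorphism groups and checks a mass formula. The simplest
proof known to us is the algorithm of Bouyuklieva and
Bouyukliev~\cite{BB}, which avoids pairwise equivalence tests but still
constructs every class. As for counting without constructing,
Janusz~\cite{J07} expressed $N(n)$ as a number of double cosets, and Nebe,
Rains and Sloane~\cite{NRS} as a coefficient of a Molien series.
The closest work to ours is that of Hou~\cite{Hou}, who applied Burnside's
lemma to $\GL(k,2)\times S_n$ and obtained formulas for self-orthogonal
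codes of dimension $k\le5$.

Our aim is to remove the construction of codes from the proof of
Theorem~\ref{thm:36}, apart from the extremal case. A {\em type} is an
array $\lambda=(\lambda_{\ell,h})$ of nonnegative integers, where
$\ell\ge1$ and $0\le h\le3$. It is {\em pure} if $\lambda_{\ell,h}=0$ for
all $h>0$. With
$(\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_3)
=(1,-\frac16,-\frac12,-\frac13)$, put
\[
|\lambda|=\sum_\ell \ell\,(\lambda_{\ell,0}+4\lambda_{\ell,1}
+4\lambda_{\ell,2}+4\lambda_{\ell,3}),\qquad
\varepsilon(\lambda)=\prod_{\ell,h}
\frac{(\varepsilon_h/\ell)^{\lambda_{\ell,h}}}{\lambda_{\ell,h}!}.
\]

\begin{thm}\label{thm:main}
Let $F(\lambda)$ be the integer given explicitly by $(\ref{eq:F})$ below.
For every even $n$,
\[
N(n)=\sum_{\substack{|\lambda|=n\\ \lambda\text{ pure}}}
\varepsilon(\lambda)F(\lambda),\qquad
M(n)=\sum_{|\lambda|=n}\varepsilon(\lambda)F(\lambda),
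\]
and $D(n)=\sum_{i=0}^{n/2}(-1)^iM(n-2i)$.
\end{thm}

Theorem~\ref{thm:main} is proved in full, but {\em this paper falls short
of a complete new proof of Theorem~\ref{thm:36}}. No computer was
available, and the sums have not been evaluated at $n=36$. Also, the
number $41$ is quoted from~\cite{MG08}, as it is in~\cite{HM}. The written
argument is longer than that of~\cite{HM}. What becomes simpler is the
computation, which is rational arithmetic on partitions and involves no
codes, automorphism groups or equivalence tests.
Section~\ref{Sec:36} states exactly what remains to be evaluated.

\section{Preliminaries}

\subsection{Counting method}

A {\em space} is a finite vector space $V$ over $\FF_2$ with a
nondegenerate symmetric bilinear form $B$ and an isometry $t$. It is a
module over $\Lambda=\FF_2[t,t^{-1}]$, and $B(ax,y)=B(x,\bar ay)$ for
$a\in\Lambda$, where $\bar t=t^{-1}$. Let $F(V)$ be the number of
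submodules $L$ with $L=L^\perp$.

Let $K$ be the even weight subspace of $\FF_2^4$ modulo the all-one
vector. This is a symplectic plane, and $S_4$ acts on it through a
surjection onto $\GL(K)\cong S_3$. Passing from a tetrad to $K$ is a
familiar part of gluing theory (see~\cite{Hoehn,PS}). Let $V_{\ell,0}$ be
$\FF_2^\ell$ with the cyclic shift. For $h=1,2,3$, let $V_{\ell,h}$ be
$K^\ell$ with
\[
t(x_1,\dots,x_\ell)=(\sigma x_\ell,x_1,\dots,x_{\ell-1}),
\]
where $\sigma\in\GL(K)$ has order $h$. Let $V(\lambda)$ be the orthogonal
sum of $\lambda_{\ell,h}$ copies of each $V_{\ell,h}$.

If $g$ permutes a finite set $S$, write $\cyc(g,S)$ for its number of
cycles on $S$.

\begin{lem}\label{lem:sieve}
Let $C$ be a self-dual code. Then
\[
\frac1{|\Aut(C)|}\sum_{g\in\Aut(C)}\sum_S(-1)^{\cyc(g,S)}=
\begin{cases}1&\text{if $C$ has no tetrad,}\\0&\text{otherwise,}\end{cases}
\]
where $S$ runs over the $g$-invariant sets of pairwise disjoint tetrads
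of $C$, including the empty set.
\end{lem}
\begin{proof}
Since $(-1)^{\cyc(g,S)}$ is $(-1)^{|S|}$ times the sign of $g$ on $S$, the
left side is the sum of $(-1)^{|S|}$ over those $\Aut(C)$-orbits of sets
$S$ whose stabilizer induces only even permutations of $S$.

If $u=\{a,b,c,d\}\in C$, then $(ab)(cd)$ sends $x\in C$ to
$x+(x_a+x_b)u$, so it lies in $\Aut(C)$. Let $G$ be the group generated by
all such double transpositions. Join two tetrads of $C$ when they share
two points, and let $\Gamma$ be the set of components of this graph.
Different components have disjoint supports. Adjacent tetrads $u,v$ are
exchanged by a double transposition of the tetrad $u+v$. Hence $G$ is a
direct product of groups, each transitive on one component and trivial
on the others.

Suppose that distinct $u,v\in S$ lie in one component, and take a shortest
path $u=u_0,u_1,\dots,u_m=v$. If $m\ge3$, the tetrad $u_1+u_2$ is adjacent
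to $u_0$ and $u_3$, which shortens the path. So $m=2$. The disjoint
tetrads $u_1$ and $u+v+u_1$ each consist of half of $u$ and half of $v$.
A product of double transpositions of these two exchanges $u$ and $v$ and
fixes all other points. Such an $S$ therefore contributes nothing.

The $G$-orbits of the remaining sets $S$ correspond to the subsets of
$\Gamma$. Since $G$ fixes each component, the stabilizers in $\Aut(C)$ of
$S$ and of the corresponding subset induce the same permutations.
We may thus let $S$ run over the $g$-invariant subsets of $\Gamma$
instead. The inner sum becomes $(1-1)^{\cyc(g,\Gamma)}$, which is $1$ if
$\Gamma$ is empty and $0$ otherwise.
\end{proof}

\begin{lem}\label{lem:burnside}
The formulas for $N(n)$ and $M(n)$ in Theorem~\ref{thm:main} hold with
$F(V(\lambda))$ in place of $F(\lambda)$.
\end{lem}
\begin{proof}
For $N(n)$ this is Burnside's lemma. For $M(n)$, multiply the identity of
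Lemma~\ref{lem:sieve} by $|\Aut(C)|/n!$ and sum over all self-dual $C$.
The group $S_n$ is transitive on the sets $S$ of $m$ disjoint tetrads,
with stabilizer $S_{n-4m}\times(S_4\wr S_m)$. The self-dual codes
containing $S$ correspond to the self-dual subspaces of
$\langle S\rangle^\perp/\langle S\rangle=\FF_2^{n-4m}\perp K^m$.
Hence $M(n)$ is the sum over $m$ of the average of
\[
(-1)^{\cyc(g,S)}F(\FF_2^{n-4m}\perp K^m),\qquad t=g,
\]
over $g\in S_{n-4m}\times(S_3\wr S_m)$. A cycle of length $\ell$ on $S$
whose cycle product has order $h$ gives a summand $V_{\ell,h}$.
The elements of order $h$ form a proportion $|\varepsilon_h|$ of $S_3$,
so the elements $g$ of type $\lambda$ form a proportion
$|\varepsilon(\lambda)|$ of the group. For these, $(-1)^{\cyc(g,S)}$ is
the sign of $\varepsilon(\lambda)$.
\end{proof}

As in the theory of quasi-cyclic codes~\cite{LS}, we split a space $V$
into its primary components $V_p$, for irreducible $p\ne t$ in $\FF_2[t]$.
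Let $p^*$ be the reciprocal polynomial. Then $V_p\perp V_{p'}$ unless
$p'=p^*$. If $p\ne p^*$, the self-dual submodules of $V_p\oplus V_{p^*}$
are the modules $L\oplus(L^\perp\cap V_{p^*})$, with $L$ any submodule
of $V_p$. If $V_p\cong\bigoplus_i\Lambda/(p^{\mu_i})$ and $q=2^{\deg p}$,
the number of such $L$ is given by Birkhoff's formula (see~\cite{Butler}):
\begin{equation}\label{eq:P}
P_q(\mu)=\sum_{\xi\subseteq\mu}\prod_{i\ge1}
q^{\xi'_{i+1}(\mu'_i-\xi'_i)}
\genfrac{[}{]}{0pt}{}{\mu'_i-\xi'_{i+1}}{\xi'_i-\xi'_{i+1}}_q .
\end{equation}
Here primes denote conjugate partitions, and brackets denote Gaussian
binomial coefficients. It remains to find $F(V_p)$ when $p=p^*$.

\subsection{Lifting isotropic subspaces}\label{Subsec:lift}

We shorten the largest cyclic summands first, in the spirit of the
inductive formulas for Siegel series (see~\cite{CY}).
Let $p=p^*$. Put $\pi=1+t$ if $p=1+t$, and $\pi=t^{-(\deg p)/2}p$
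otherwise. Let $V$ be a space with $\pi^eV=0$, where $e\ge2$, and put
\[
R=\Lambda/(\pi^e),\quad V_*=\ker\pi^{e-1},\quad W=V/V_*,\quad
V^\flat=V_*/\pi^{e-1}V .
\]
Since $V_*^\perp=\pi^{e-1}V$, the module $V^\flat$ is a space, and
$\beta(x,y)=B(x,\pi^{e-1}y)$ is a nondegenerate symmetric form on $W$.
We call $W$ the {\em top} of $V$. Its subspaces are taken over the field
$\Lambda/(\pi)$.

Preimages of a basis of a nondegenerate subspace of $W$ generate a free
$R$-module $Y$, since $\pi^{e-1}:W\to V$ is injective. Moreover $Y$ is
nondegenerate, since its radical meets its socle $\pi^{e-1}Y$ trivially.

Fix a basis $w_1,\dots,w_k$ of each totally isotropic subspace $A$ of $W$.
A {\em lift} is a tuple of preimages $x_1,\dots,x_k$ that generate a
totally isotropic submodule $X$. If $k\ge1$, choose $y$ with
$\beta(x_1,y)\ne0$. Then $\Pi_1=Rx_1\oplus Ry$ is free and nondegenerate,
and $(Rx_1)^\perp=Rx_1\oplus\Pi_1^\perp$. Repeating this inside
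$\Pi_1^\perp$ gives, for $0\le a\le k$,
\begin{equation}\label{eq:split}
\begin{aligned}
V&=\Pi_1\perp\dots\perp\Pi_a\perp V^{(a)},\\
(Rx_1+\dots+Rx_a)^\perp&=Rx_1\oplus\dots\oplus Rx_a\oplus V^{(a)}.
\end{aligned}
\end{equation}
The top of $V^{(a)}$ is $A_a^\perp/A_a$, where
$A_a=\langle w_1,\dots,w_a\rangle$. Given $x_1,\dots,x_a$, the
coefficients of these vectors in $x_{a+1}$ are prescribed modulo $\pi$.
So the number of choices for $x_{a+1}$ is
\begin{equation}\label{eq:step}
|\pi R|^a\cdot\#\{\text{lifts in $V^{(a)}$ of the single vector
$w_{a+1}+A_a$}\}.
\end{equation}
Write $V_X=V^{(k)}\cong X^\perp/X$.

\begin{lem}\label{lem:lift}
With $A$ running over the totally isotropic subspaces of $W$,
\[
F(V)=\sum_A\Big(\frac{|A|}{|V|^{1/2}}\Big)^{\dim A}
\sum_{\text{lifts}}F(V_X^\flat).
\]
\end{lem}
\begin{proof}
The image $A$ in $W$ of a self-dual submodule $L$ is totally isotropic,
and $L$ contains $(|L|/|A|)^{\dim A}$ lifts, where $|L|=|V|^{1/2}$.
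Conversely, the self-dual submodules containing a given lift are the
modules $X\oplus L'$ with $L'$ self-dual in $V_X$. Such a module has image
$A$ exactly when $L'\subseteq(V_X)_*$. These $L'$ contain $\pi^{e-1}V_X$
and correspond to the self-dual submodules of $V_X^\flat$.
\end{proof}

A nondegenerate Hermitian space of dimension $r$ over $\FF_{q^2}$ has
\[
u_q(r,k)=\prod_{i=r-2k+1}^{r}(q^i-(-1)^i)\Big/\prod_{i=1}^k(q^{2i}-1)
\]
totally isotropic subspaces of dimension $k\le r/2$ (see~\cite{Taylor}).
For $r\ge0$, put $U_q(1^r)=u_q(r,r/2)$ if $r$ is even, and $U_q(1^r)=0$ if
$r$ is odd. If the largest part $e$ of a partition $\mu$ is at least $2$
and occurs $r$ times, put
\begin{equation}\label{eq:U}
U_q(\mu)=\sum_{0\le k\le r/2}u_q(r,k)\,q^{k(|\mu|-2r-(e-3)k)}\,
U_q(\mu^{(k)}),
\end{equation}
where $\mu^{(k)}$ has $r-2k$ parts $e-2$ in place of the $r$ parts $e$,
and zero parts are dropped.

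\begin{lem}\label{lem:U}
Let $p=p^*\ne1+t$ and $q=2^{(\deg p)/2}$. If $V$ is a space with
$V\cong\bigoplus_i\Lambda/(p^{\mu_i})$, then $F(V)=U_q(\mu)$.
\end{lem}
\begin{proof}
Let $V\ne0$ and $e=\mu_1$. We have $R=\FF_{q^2}[\pi]/(\pi^e)$, and
conjugation has fixed ring $R_0=\FF_q[\pi]/(\pi^e)$. There is a unique
$R$-valued Hermitian form $H$ on $V$ such that $B(x,y)$ is the trace to
$\FF_2$ of the coefficient of $\pi^{e-1}$ in $H(x,y)$. This settles $e=1$.
For $e\ge2$, the form $\beta$ is the trace of $H\bmod\pi$, so there are
$u_q(r,k)$ subspaces $A$ of dimension $k$.

Let $w\ne0$ be isotropic for $H\bmod\pi$. As $x$ runs over the coset $w$,
the value $H(x,x)$ is equidistributed in $\pi R_0$. Indeed, let $\psi$ be
a nontrivial character of $\pi R_0$, and let $i\ge1$ be maximal such that
$\psi$ is nontrivial on $\pi^iR_0$. Replacing $x$ by $x+\pi^iy$ multiplies
$\psi(H(x,x))$ by $\psi(\pi^i(H(x,y)+H(y,x)))$. This factor depends only
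on $w$ and $y$, and is $-1$ for some $y$. Hence the character sum is zero.

So $w$ has $q^{1-e}|V_*|$ lifts. Since
$|V^{(a)}_*|=q^{2(|\mu|-r)-4(e-1)a}$, the product of (\ref{eq:step}) over
$0\le a<k$ is $q^{2k(|\mu|-r)-(e-1)k^2}$. The module $V_X^\flat$ has
partition $\mu^{(k)}$, and Lemma~\ref{lem:lift} gives (\ref{eq:U}) by
induction on $|\mu|$.
\end{proof}

\subsection{Unipotent spaces}

Now let $\pi=1+t$ be nilpotent on $V$. Put
$s=\pi\bar\pi=\pi+\bar\pi=t^{-1}\pi^2$ and
\[
\omega(x)=B(x,x),\qquad Q_i(x)=B(x,\pi s^{i-1}x)\quad(i\ge1).
\]
The form $\omega$ is linear and vanishes on $\pi V$, and
\begin{equation}\label{eq:Q}
Q_i(x+y)=Q_i(x)+Q_i(y)+B(x,s^iy),\qquad Q_i(\pi x)=Q_{i+1}(x).
\end{equation}
In particular $B(x,s^ix)=0$ for $i\ge1$. The elements $s^i$ and $\pi s^i$
span $\Lambda$, so $\Lambda x$ is totally isotropic if and only if
$\omega$ and all $Q_i$ vanish at $x$.

We use two kinds of invariants. For $\delta=0,1$, let
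$\gamma_i^\delta(V)\in\{0,\pm1\}$ be the sign of
\[
\sum_{x\in V}(-1)^{Q_i(x)+\delta\omega(x)}.
\]
These signs multiply over orthogonal sums. They are modelled on the
Gauss sum invariants of linking pairings~\cite{KK}. For $d\ge1$, the
{\em layer} $T_d(V)$ is the vector space
\[
\ker\pi^d/(\ker\pi^{d-1}+\pi\ker\pi^{d+1})
\]
together with the bilinear form $B(x,\pi^{d-1}y)$ and a linear form
$\omega_d$. The latter is induced by $\omega$ if
$\omega(\ker\pi^{d-1})=0$, and is zero otherwise. The dimension of
$T_d(V)$ is the number of Jordan blocks of size $d$. An orthogonal summand
whose blocks are all larger than $d$ does not affect $T_d(V)$, because on
that summand $\ker\pi^d$ lies in the image of $\pi$.

In the rest of this subsection, $e=2j\ge2$, $\pi^eV=0$, and every Jordan
block has even size or size $1$. Then $W=T_e(V)$ and $Q_j(x)=\beta(x,x)$,
while $Q_i=0$ for $i>j$. Define $c\in W$ by $\beta(c,x)=\beta(x,x)$ for
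all $x$. Put $\kappa=1$ if $\omega(V_*)\ne0$, that is, if $\omega_d\ne0$
for some $d<e$. Otherwise put $\kappa=0$.

\begin{lem}\label{lem:coset}
Let $1\le i<j$ and $Q=\delta\omega+Q_i+\sum_{m>i}\alpha_mQ_m$, with
coefficients in $\FF_2$. The sum of $(-1)^Q$ over a coset $w\in W$ is
zero, unless $i<j-1$ and $w=0$, or $i=j-1$ and $w=c$.
\end{lem}
\begin{proof}
Let $y\in V$ and $z=\pi^{2j-2i-1}y\in V_*$. By (\ref{eq:Q}), for $x\in w$
the difference $Q(x+z)-Q(x)$ is $\beta(w,y)$ if $i<j-1$, and is
$\beta(w,y)+Q_j(y)=\beta(w+c,y)$ if $i=j-1$. Outside the stated cases
it equals $1$ for some $y$.
\end{proof}

\begin{lem}\label{lem:one}
Let $0\ne w\in W$ with $\beta(w,w)=0$. If $\omega_e(w)\ne0$, then $w$ has
no lift. Otherwise it has $2^{1-j-\kappa}|V_*|$ lifts, except that for
$w=c$ and $j\ge2$ this number is multiplied by
$1+\gamma^0_{j-1}(V)+\kappa\gamma^1_{j-1}(V)$.
\end{lem}
\begin{proof}
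The first assertion is clear, so let $\omega_e(w)=0$. The number of lifts
is $2^{-j}\sum_Q\sum_{x\in w}(-1)^{Q(x)}$, where $Q$ runs over the $2^j$
formal linear combinations of $\omega,Q_1,\dots,Q_{j-1}$. The terms $Q=0$
and $Q=\omega$ together give $2^{1-\kappa}|V_*|$.

By Lemma~\ref{lem:coset}, another term can survive only if $w=c$, $j\ge2$
and $Q=Q_{j-1}+\delta\omega$, and it then equals the sum over all of $V$.
The polar form of this $Q$ has radical $\ker s^{j-1}$, of index $|W|^2$.
The square of a nonzero quadratic Gauss sum is $|V|$ times the order of
the radical, so the term is $\gamma^\delta_{j-1}(V)|V_*|$. If $\kappa=0$,
then $\omega$ vanishes on $w$ and the terms for $\delta=0,1$ are equal.
\end{proof}

\begin{lem}\label{lem:inv}
{\rm (i)} The spaces $V^{(a)}$ in $(\ref{eq:split})$ have the same $T_d$
for $d<e$, and the same $\gamma_i^\delta$ for $i<j$, as $V$.

{\rm (ii)} If $e\ge4$, then $\pi^{e-2}V_X^\flat=0$, and $V_X^\flat$ has
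the same $T_d$ for $d<e-2$, and the same $\gamma_i^\delta$ for $i<j-1$,
as $V$. Moreover $T_{e-2}(V_X^\flat)\cong(A^\perp/A)\perp T_{e-2}(V)$,
where the linear form is zero on the first summand.
If $e=2$, then $V_X^\flat\cong T_1(V)$ with $t=1$.
\end{lem}
\begin{proof}
(i) The summands $\Pi=Rx\oplus Ry$ are free, so they do not affect these
layers. Let $Q=Q_i+\delta\omega$ with $i<j$. It vanishes on $Rx$. Hence
the sum of $(-1)^Q$ over a coset $v+Rx$ in $\Pi$ is zero unless
$s^iv\perp Rx$, that is, unless $v\in Rx+s^{j-i}Ry$. On this submodule
$Q=0$ by (\ref{eq:Q}), since $s^j=0$ and $Q_{2j-i}=0$. Therefore
$\gamma_i^\delta(\Pi)=1$.

(ii) Write $V_X=Y\perp Y'$ with $Y$ free and $\pi^{e-1}Y'=0$. Then
$V_X^\flat=(\pi Y/\pi^{e-1}Y)\perp Y'$. The first summand is zero if
$e=2$. Otherwise its blocks have size $e-2$, the form $\omega$ vanishes
on it, and its layer is $A^\perp/A$ because
$B(\pi x,\pi^{e-3}\pi y)=\beta(x,y)$. With (i), this gives the layers.
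For $i<j-1$, Lemma~\ref{lem:coset} reduces the Gauss sum on $V_X$ to the
sum on $(V_X)_*$. There $Q_i+\delta\omega$ is the pullback of the
corresponding form on $V_X^\flat$, so the signs agree.
\end{proof}

\section{Counting self-dual codes of length 36}\label{Sec:36}

We first determine $F(V(\lambda))$ for any type with $|\lambda|$ even,
and then specialize to length $36$. As $\Lambda$-modules,
$V_{\ell,0},\dots,V_{\ell,3}$ are
\begin{equation}\label{eq:mod}
\Lambda/(t^\ell+1),\quad(\Lambda/(t^\ell+1))^2,\quad
\Lambda/(t^{2\ell}+1),\quad\Lambda/(t^{2\ell}+t^\ell+1).
\end{equation}
The partition $\mu_p$ describing $V(\lambda)_p$ consists of the
multiplicities of $p$ in these polynomials, one for each cyclic summand.

Let $V^0$ be the component of $V(\lambda)$ at $p=1+t$. The spaces
$V_{\ell,3}$ do not contribute to it. The space $V_{\ell,2}$ has a basis
$v_i$, indexed modulo $2\ell$, with $tv_i=v_{i+1}$ and with
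$B(v_i,v_{i'})=1$ exactly when $i'=i+\ell$. Let $d$ be the largest power
of $2$ dividing $\ell$. The unipotent component of $V_{\ell,h}$ consists
of the vectors of period $d$ if $h=0,1$, and of period $2d$ in the basis
$v_i$ if $h=2$. Since $\ell/d$ is odd, it is isometric to $V_{d,h}$.

Thus $V^0$ is an orthogonal sum of spaces $V_{d,h}$ with $h\le2$ and $d$ a
power of $2$. Let $a_d$, $b_d$ and $m_d$ be the numbers of summands
$V_{d,0}$, $V_{d/2,2}$ and $V_{d,1}$, respectively. They are zero if $d$
is not a power of $2$, and $b_1=0$. Put
\[
r_d=a_d+b_d+2m_d,\qquad n_e=\sum_{d<e}d\,r_d,\qquad
d_0=\min\{d\mid a_d>0\},
\]
with $d_0=\infty$ if all $a_d$ are zero. Let $\kappa_e=1$ if $d_0<e$, and
$\kappa_e=0$ otherwise. Note that $r_1$ is even.

The space $V_{d,1}$ is the direct sum of two totally isotropic cyclic
submodules. So $T_d(V^0)$ is an orthogonal sum of $a_d+b_d$ nondegenerate
lines and $m_d$ symplectic planes. The form $\omega_d$ is zero unless
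$d=d_0$. In that case it is nonzero on each of the $a_d$ lines and zero on
the other summands. For even $e\ge2$, put
\[
\theta_e=\begin{cases}
1&\text{if $e=2$, or $b_{e-2}>0$, or both $a_{e-2}>0$ and $d_0<e-2$,}\\
0&\text{if $e=4$, $a_2=b_2=0$ and $a_4$ is odd,}\\
2&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:theta}
If $e=2i+2\ge4$, then
$1+\gamma_i^0(V^0)+\kappa_e\gamma_i^1(V^0)=\theta_e$.
\end{lem}
\begin{proof}
On $V_{d,1}$ we have $Q_i(x+y)=B(x,s^iy)$ for $x,y$ in the two totally
isotropic summands, so $\gamma_i^0=1$. Let $V$ be $V_{d,0}$ or
$V_{d/2,2}$, a single block of size $d$. If $d<2i$, then $Q_i=0$ and
$\gamma_i^0=1$. If $d=2i$, then $Q_i$ is the linear form with kernel
$\pi V$, and $\gamma_i^0=0$. If $d>2i+2$, Lemma~\ref{lem:coset} reduces
the Gauss sums to $\pi V$, so (\ref{eq:Q}) gives
\begin{equation}\label{eq:shift}
\gamma_i^1(V)=\gamma_i^0(V)=\gamma_{i+1}^0(V).
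\end{equation}
Hence $\gamma_i^0=\gamma_1^0$ whenever $d>2i$. Let $d\ge4$. On $V_{d,0}$
we have $Q_1=\sum_kx_k(x_k+x_{k+1})$, with indices modulo $d$. On
$V_{d/2,2}$ we have $Q_1=\sum_kx_kx_{k+d/2+1}$, which becomes
$\sum_kx_kx_{k+1}$ after relabelling. The two Gauss sums are
\[
\operatorname{tr}\begin{pmatrix}1&1\\-1&1\end{pmatrix}^{d}
=2^{d/2+1}(-1)^{d/4},\qquad
\operatorname{tr}\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{d}=2^{d/2+1}.
\]
So $\gamma_i^0(V^0)=0$ if $a_{2i}+b_{2i}>0$. Otherwise it is $(-1)^{a_4}$
for $i=1$, and $1$ for $i>1$.

Now suppose $\kappa_e=1$, so $d_0\le2i$. If $d_0<2i$ or $b_{2i}>0$, then
$Q_i+\omega$ is a nonzero linear form on some summand, and
$\gamma_i^1(V^0)=0$. If $d_0=2i$ and $b_{2i}=0$, then every summand has
$\gamma_i^1=1$. For the summands with $\omega=0$ this was shown above.
On $V_{2i,0}$ we have $Q_i+\omega=0$. For $V_{d,0}$ with $d>2i+2$ it
follows from (\ref{eq:shift}). Finally, $d=2i+2$ forces $d=4$ and $i=1$,
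as $d$ and $2i$ are powers of $2$, and then
$Q_1+\omega=\sum_kx_kx_{k+1}$. Adding the values gives $\theta_e$.
\end{proof}

Let $I(z,\nu,k)$ be the number of totally isotropic subspaces of dimension
$k$ for an alternating form on $\FF_2^z$ with radical of dimension $\nu$.
It is zero for $k<0$, and for $k\ge0$
\begin{align*}
I(z,0,k)&=\prod_{i=0}^{k-1}\frac{2^{z-2i}-1}{2^{i+1}-1},\\
I(z,\nu,k)&=I(z-1,\nu-1,k-1)+2^kI(z-1,\nu-1,k)\qquad(\nu>0).
\end{align*}
The first formula is standard~\cite{Taylor}. The second separates the
subspaces according to whether they contain a fixed nonzero vector of the
radical.

We define integers $f_e(\rho,\tau)$ for even $e\ge0$, $\rho\ge0$ and
$\tau\in\{0,1\}$, starting from
\[
f_0(\rho,\tau)=\prod_{i=1}^{r_1/2-\kappa_2}(2^i+1).
\]
For $e\ge2$ put $r=\rho+r_e$. Let $(*)$ be the condition that $r$ is even
and, if $e=d_0$, that $a_e$ is also even. Set
\begin{itemize}
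\item $\eta=1$ if $\tau+a_e+b_e>0$, and $\eta=0$ otherwise;
\item $z=r-2$ if $e=d_0$ and $\tau+b_e>0$, and $z=r-\eta$ otherwise;
\item $\nu=2$ if $z=r-2$ and $(*)$ holds, and $\nu=z\bmod2$ otherwise;
\item $I_k=I(z,\nu,k)$;
\item $J_k=I_k$ if $\eta=0$, $J_k=I(z-1,\nu-1,k-1)$ if $\eta=1$ and $(*)$
holds, and $J_k=0$ otherwise;
\item $E_k=k(k+1)/2+k\big((e/2-1)(r-k)+n_e/2-\kappa_e\big)$.
\end{itemize}
Then, with $\theta_e^0=1$ and omitting terms whose coefficient is zero,
\begin{multline}\label{eq:f}
f_e(\rho,\tau)=\sum_{0\le k\le r/2}2^{E_k}
\Big(\theta_e^{\eta}J_k\,f_{e-2}(r-2k,0)\\
+(I_k-J_k)\,f_{e-2}(r-2k,1)\Big).
\end{multline}

\begin{lem}\label{lem:f}
Let $e_0\ge2$ be even, with $r_d=0$ for all $d>e_0$. Then
$F(V^0)=f_{e_0}(0,0)$.
\end{lem}
\begin{proof}
For $e=2j\ge2$, say that a space $V$ with $\pi^eV=0$ has {\em state}
$(e,\rho,\tau)$ if the following hold. First, $V$ has the same $T_d$ for
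$d<e$, and the same $\gamma_i^\delta$ for $i<j$, as $V^0$. Second,
$T_e(V)\cong T'\perp T_e(V^0)$, where $T'$ has dimension $\rho$, carries
the zero linear form, and is alternating exactly when $\tau=0$.
The space $V^0$ has state $(e_0,0,0)$. We prove by induction on $e$ that
a space of state $(e,\rho,\tau)$ has $F(V)=f_e(\rho,\tau)$.

We have $\dim W=r$ and $\kappa=\kappa_e$, and $c\ne0$ exactly when
$\eta=1$. Write $\omega_e=\beta(o,\cdot)$ with $o\in W$. If $e\ne d_0$,
then $o=0$. If $e=d_0$, then $o$ is the sum of the generators of the $a_e$
lines, so $\beta(c,o)=\beta(o,o)\equiv a_e\pmod2$, and $o=c$ exactly when
$\tau=b_e=0$. Also $\beta(c,c)\equiv r\pmod2$, since a nonalternating form
has an orthonormal basis.

A subspace $A$ having a lift lies in $Z=\langle c,o\rangle^\perp$.
The form $\beta$ is alternating on $Z$, with radical
$Z\cap\langle c,o\rangle$. By the values just found, $\dim Z=z$, the
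radical has dimension $\nu$, and $c\in Z$ exactly when $(*)$ holds. So $Z$
has $I_k$ totally isotropic subspaces $A$ of dimension $k$, and $J_k$ of
them contain $c$.

Fix such an $A$ and put $n'=\dim V=er+n_e$. The role of $c$ in the top of
$V^{(a)}$ is played by $c+A_a$. It equals $w_{a+1}+A_a$ for exactly one
$a$ if $0\ne c\in A$, and for no $a$ otherwise. By (\ref{eq:step}) and
Lemmas~\ref{lem:one}, \ref{lem:inv}(i) and~\ref{lem:theta}, the number of
lifts is therefore
\[
\prod_{a=0}^{k-1}2^{(e-1)a}\cdot2^{1-j-\kappa_e}\cdot2^{n'-r-2(e-1)a},
\]
multiplied by $\theta_e$ if $0\ne c\in A$. The displayed product, times
the factor $2^{k(k-n'/2)}$ of Lemma~\ref{lem:lift}, is $2^{E_k}$.

The space $A^\perp/A$ is alternating exactly when $c\in A$. For $e\ge4$,
Lemma~\ref{lem:inv}(ii) thus shows that $V_X^\flat$ has state
$(e-2,r-2k,0)$ if $c\in A$, and $(e-2,r-2k,1)$ if not. For $e=2$, the
number $F(V_X^\flat)$ counts all self-dual subspaces of $T_1(V^0)$. This is
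$I(r_1,0,r_1/2)$ if $a_1=0$, and $I(r_1-1,1,r_1/2)$ otherwise, so it
equals $f_0$. Lemma~\ref{lem:lift} now gives (\ref{eq:f}).
\end{proof}

Using (\ref{eq:P}), (\ref{eq:U}) and (\ref{eq:f}), define
\begin{equation}\label{eq:F}
F(\lambda)=f_{e_0}(0,0)
\prod_{p=p^*\ne1+t}U_{2^{(\deg p)/2}}(\mu_p)
\prod_{\{p,p^*\},\ p\ne p^*}P_{2^{\deg p}}(\mu_p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The primary decomposition and Lemmas~\ref{lem:U} and~\ref{lem:f} give
$F(\lambda)=F(V(\lambda))$. The formulas for $N(n)$ and $M(n)$ then follow
from Lemma~\ref{lem:burnside}.

Let $i_2=\{00,11\}$. The words of weight $2$ in a self-dual code are
pairwise disjoint, and each spans a direct summand $i_2$. Hence
$C\mapsto i_2\oplus C$ is a bijection from the classes of length $n-2$ to
the classes of length $n$ and minimum weight $2$. The code $i_2\oplus C$
has no tetrad exactly when $C$ has no word of weight $2$ or $4$.
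Thus $M(n)=D(n)+D(n-2)$ for $n\ge2$, which gives the last formula.
\end{proof}

Now let $n=36$. A self-dual code of this length has minimum weight at most
$8$~\cite{Rains}, and exactly $41$ classes attain it~\cite{MG08}. The
numbers of classes with minimum weight $2$, $4$ and $6$ are therefore
\[
N(34),\qquad N(36)-N(34)-D(36),\qquad D(36)-41 .
\]
So Theorem~\ref{thm:36} is equivalent to the statement that the sums in
Theorem~\ref{thm:main} for $N(34)$, $N(36)$ and $D(36)$ equal $24147$,
$519492$ and $58712$. If the results of~\cite{B06} are quoted, as
in~\cite{HM}, only two identities remain:
\begin{equation}\label{eq:left}
\sum_{\substack{|\lambda|=36\\ \lambda\text{ pure}}}
\varepsilon(\lambda)F(\lambda)=519492,\qquad
\sum_{|\lambda|=36}\varepsilon(\lambda)F(\lambda)=59650 .
\end{equation}
The sums have $17977$ and $200045$ terms, many of them zero. Both
identities follow from Theorems~\ref{thm:36} and~\ref{thm:main} together
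with~\cite{B06}. An independent proof of Theorem~\ref{thm:36} requires
(\ref{eq:left}) to be checked by direct summation, and this is the step we
have not performed.

\section{Some examples}

The following checks were made by hand. Table~\ref{Tab:8} gives the
nonzero values of $F(\lambda)$ for the pure types of size $8$, written as
cycle types, with the number $\#$ of permutations of each type. The
products $\#\cdot F$ add up to $80640=2\cdot8!$, so $N(8)=2$. In the sum
for $M(8)$, the types involving $0$, $1$ and $2$ copies of $K$ contribute
$2$, $-2$ and $0$. This agrees with the fact that both $i_2^4$ and the
extended Hamming code $e_8$ contain tetrads.

\begin{table}[ht]
\caption{Numbers of invariant self-dual codes of length $8$}
\label{Tab:8}
\begin{center}
{\small
\begin{tabular}{crr|crr|crr}
\noalign{\hrule height0.8pt}
$\lambda$&$\#$&$F$&$\lambda$&$\#$&$F$&$\lambda$&$\#$&$F$\\
\hline
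$1^8$&1&135&$4\,1^4$&420&3&$3^21^2$&1120&9\\
$2\,1^6$&28&15&$4\,2\,1^2$&2520&3&$3^22$&1120&3\\
$2^21^4$&210&15&$4\,2^2$&1260&3&$6\,1^2$&3360&1\\
$2^31^2$&420&7&$4^2$&1260&11&$6\,2$&3360&3\\
$2^4$&105&39&$8$&5040&1&$7\,1$&5760&2\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

The cycle types $4^22^2$, $4^22\,1^2$ and $8\,4\,1^2$ have $\theta_4=2$,
$1$ and $0$, and (\ref{eq:f}) gives $63$, $15$ and $3$ invariant codes.
Direct counts from the known codes of lengths $12$ and $14$
(see~\cite{PS}) agree. For instance, the $63$ codes consist of $15$ copies
of $i_2^6$, $18$ copies of $i_2^2\oplus e_8$ and $30$ copies of the
self-dual $[12,6,4]$ code. For the cycle type $2^m$, the recursion becomes
$\sum_k2^{k(k+1)/2}I_k$, where $I_k$ is the number of self-orthogonal
$[m,k]$ codes. This is Gaborit's mass formula for self-dual codes over
$\FF_2+u\FF_2$~\cite{G96}.

Theorem~\ref{thm:main} applies unchanged to greater lengths. The values
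$N(38)=38682183$ and $D(38)=10698709$, which follow from the
classification in~\cite{BB}, would give a further test of it.

\begin{thebibliography}{99}

\bibitem{MG08} C. Aguilar Melchor and P. Gaborit,
On the classification of extremal $[36,18,8]$ binary self-dual codes,
{\sl IEEE Trans. Inform. Theory} {\bf 54} (2008), 4743--4750.

\bibitem{B06} R. T. Bilous,
Enumeration of the binary self-dual codes of length $34$,
{\sl J. Combin. Math. Combin. Comput.} {\bf 59} (2006), 173--211.

\bibitem{BB} S. Bouyuklieva and I. Bouyukliev,
An algorithm for classification of binary self-dual codes,
arXiv:1106.5930.

\bibitem{Butler} L. M. Butler,
Subgroup lattices and symmetric functions,
{\sl Mem. Amer. Math. Soc.} {\bf 112} (1994), no.~539.

\bibitem{CY} S. Cho and T. Yamauchi,
A reformulation of the Siegel series and intersection numbers,
arXiv:1805.01666.

\bibitem{G96} P. Gaborit,
Mass formulas for self-dual codes over $\mathbb{Z}_4$ and
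$\FF_q+u\FF_q$ rings,
{\sl IEEE Trans. Inform. Theory} {\bf 42} (1996), 1222--1228.

\bibitem{HM} M. Harada and A. Munemasa,
Classification of self-dual codes of length $36$, arXiv:1012.5464.

\bibitem{Hoehn} G. H\"ohn,
Self-dual codes over the Kleinian four group,
{\sl Math. Ann.} {\bf 327} (2003), 227--255.

\bibitem{Hou} X.-D. Hou,
On the number of inequivalent binary self-orthogonal codes,
arXiv:math/0702110.

\bibitem{J07} G. J. Janusz,
Parametrization of self-dual codes by orthogonal matrices,
{\sl Finite Fields Appl.} {\bf 13} (2007), 450--491.

\bibitem{KK} A. Kawauchi and S. Kojima,
Algebraic classification of linking pairings on $3$-manifolds,
{\sl Math. Ann.} {\bf 253} (1980), 29--42.

\bibitem{LS} S. Ling and P. Sol\'e,
On the algebraic structure of quasi-cyclic codes I: finite fields,
{\sl IEEE Trans. Inform. Theory} {\bf 47} (2001), 2751--2760.

\bibitem{NRS} G. Nebe, E. M. Rains and N. J. A. Sloane,
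The invariants of the Clifford groups, arXiv:math/0001038.

\bibitem{PS} V. Pless and N. J. A. Sloane,
On the classification and enumeration of self-dual codes,
{\sl J. Combin. Theory Ser.~A} {\bf 18} (1975), 313--335.

\bibitem{Rains} E. M. Rains,
Shadow bounds for self-dual codes,
{\sl IEEE Trans. Inform. Theory} {\bf 44} (1998), 134--139.

\bibitem{Taylor} D. E. Taylor,
{\sl The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
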